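\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gr}{\operatorname{Gr}}

\title{Moduli Spaces of Arrangements of $n$ Projective Lines with a Point of Multiplicity at Least $n-6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n$, we describe the moduli spaces of arrangements of $n$ lines with a point of multiplicity at least $n-6$. Their irreducible components are disjoint and of equal dimension, and there are at most five of them. Up to adding lines through the point, five components occur for a single lattice of 12 lines, and four components occur for a list of twelve lattices. We give defining equations for all of these. For a point of multiplicity $n-k$, the number of components is at most the Catalan number $C_{k-3}$, independently of $n$.
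\end{abstract}

\section{Introduction}

Let $\A$ be a \emph{line arrangement}, that is, a set of $n$ labelled lines in $\C\PP^2$. Its \emph{intersection lattice} $L(\A)$ records which of the lines are concurrent. Its \emph{moduli space} is
\[\M_\A=\{\mathcal B\in((\C\PP^2)^*)^n \mid L(\mathcal B)=L(\A)\}/PGL(3,\C).\]
Randell \cite{Ran} proved that arrangements in one connected component of $\M_\A$ have diffeomorphic complements. Rybnikov \cite{Ryb} showed that arrangements in different components can have different fundamental groups. One therefore wants to know when $\M_\A$ is reducible, and how many components it can have.

Nazir and Yoshinaga \cite{NY} and Ye \cite{Ye} answered this for $n\le 9$. Amram, Teicher and Ye \cite{ATY} treated 10 lines with a quadruple point and found moduli spaces with up to four components; the remaining arrangements of 10 lines are studied in \cite{ACTY}. The same method was applied to 11 lines with a quintuple point in \cite{AGTX}, and to 12 lines with a sextuple point in \cite{ALTTW}. These classifications fix $n$ and concentrate on \emph{non-reductive} arrangements, in which every line contains at least three multiple points. For general arrangements, Guerville-Ball\'e and Viu-Sos \cite{GV} bound the number of components in terms of a line-by-line construction. Corey and Luber \cite{CL} showed that $\M_\A$ is smooth for $n\le 11$ but can be singular for $n\geq 12$.

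The papers \cite{ATY,AGTX,ALTTW} all concern a point $P$ of multiplicity $n-6$. We treat multiplicity at least $n-6$ for all $n$ at once, without the non-reductive hypothesis. Our main result is Theorem \ref{thm:main}. It shows that $\M_\A$ has at most five irreducible components, which are disjoint and of equal dimension. It also determines all arrangements with four or five components. Finally, after discarding lines that move freely through $P$, it determines all reducible moduli spaces of positive dimension. In particular, the number four found in \cite{ATY} is the maximum for $n=10$ and $n=11$, and the maximum is five for every $n\ge 12$.

The extremal arrangements have 10, 11 or 12 lines, so they lie in the ranges of the papers above, and we claim no priority for them as individual examples. The five components of the largest moduli space form two Galois orbits. Other examples of this phenomenon were constructed in \cite{GB2}.

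Our method is to realize the moduli space, up to a trivial factor, as an open set in a linear section of a Grassmannian of lines. Viewing a point configuration as a point of a Grassmannian is classical, and Borcea and Streinu \cite{BS} used its degree to count configurations with prescribed volumes. The determinant in Section 5 is a closing condition of the kind used in \cite{ATY} and \cite{GB1}.

Section 2 sets up the linear section and proves the Catalan bound. Section 3 treats multiplicity at least $n-5$. Sections 4 and 5 treat multiplicity $n-6$, first in positive dimension and then in dimension zero.

\section{Preliminaries}

Let $P$ be an intersection point of $\A$ of multiplicity $n-k$, and let $L_1,\dots,L_k$ be the lines that miss $P$. Take $P=(0:0:1)$, write $L_i=\{z=\xi_ix+\eta_iy\}$, and put $p_i=(\xi_i,\eta_i)\in\C^2$. Three of the $L_i$ are concurrent exactly when the corresponding points are collinear. The point $L_i\cap L_j$ lies on $\{\alpha x+\beta y=0\}$ exactly when $p_i-p_j$ is parallel to $(\alpha,\beta)$. The stabilizer of $P$ acts on the $p_i$ as the affine group. If all $p_i$ are collinear, then $\A$ is a union of two pencils and $\M_\A$ is irreducible. We exclude this case from now on.

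A line of $\A$ through $P$ is \emph{free} if it contains no point $L_i\cap L_j$. The other lines through $P$ are determined by the $p_i$. Let $\N=\N_\A$ be the space of configurations $(p_i)$ arising from $\M_\A$, modulo the affine group. If there are $f$ free lines, then $\M_\A$ is an open subset of $\N\times(\PP^1)^f$ that surjects onto $\N$. Thus the irreducible components of $\M_\A$ correspond to those of $\N$, as do the connected components. If $f=0$, then $\M_\A=\N$.

We regard $1,\dots,k$ as the vertices of a complete graph. To a line of $\A$ through $P$, attach the set of edges $ij$ such that $L_i\cap L_j$ lies on it. To a multiple point on no such line, attach the set of edges $ij$ such that $L_i\cap L_j$ is that point. Those of these sets that have at least two edges are the \emph{classes}, and together they form the \emph{pattern} of $\A$. Distinct classes share no edge, and each class is a vertex-disjoint union of complete graphs. Every configuration in $\N$ has the following properties.
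\begin{itemize}
\item[(P1)] The points are distinct, and the edges of a class are parallel. Three points are collinear exactly when their triangle lies in a class.
\item[(P2)] A disconnected class contains every edge parallel to it, since it comes from a line through $P$.
\end{itemize}

A \emph{condition} is either a triangle $[ijl]$ in a class, or a pair $ij|lm$ of edges from different components of a class. Its \emph{support} is its set of three or four vertices. Two conditions with the same support form a \emph{parallelogram}. They have the form $ij|lm$ and $il|jm$, and they force $p_i+p_m=p_j+p_l$ on $\N$.

Let $V\subset\C^k$ be the span of the vectors $e_i-e_j$. A class spans a subspace $U\subset V$, and its \emph{rank} is $\dim U$. A class of rank 2 is a single condition. We call the pattern \emph{simple} if all classes have rank 2 and there is no parallelogram.

The space $V^*$ consists of functions on the vertices modulo constants. The two coordinate functions of a non-collinear configuration span a plane $W\subset V^*$. This identifies such configurations, modulo the affine group, with $G=\Gr(2,k-1)$. Let $X\subset G$ be the locus where
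\begin{equation}\label{eq:lin}
(p_i-p_j)\wedge(p_l-p_m)=0\quad\text{whenever $ij$ and $lm$ lie in one class.}
\end{equation}
By the degree of a closed subset of $G$ we mean the sum of the Pl\"ucker degrees of all its irreducible components.

\begin{thm}\label{thm:catalan}
The set $X$ is a linear section of $G$, and $\N$ is open in $X$. The degree of $X$, and hence the number of irreducible components of $\M_\A$, is at most
\[C_{k-3}=\frac1{k-2}\binom{2k-6}{k-3}.\]
\end{thm}
\begin{proof}
The left side of \eqref{eq:lin} is the value of $\Lambda^2W$ on $(e_i-e_j)\wedge(e_l-e_m)$, so it is linear in the Pl\"ucker coordinates. A point of $X$ lies in $\N$ when the $p_i$ are distinct and there are no incidences beyond those of $\A$. These are open conditions. Finally, $\deg G=C_{k-3}$, and intersecting with a hyperplane never increases the degree.
\end{proof}

We note that $X$ is an intersection of quadrics, and that $X$ and $\N$ are defined over $\Q$.

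\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If some class has rank $k-2$, or if $k-4$ independent affine relations with constant coefficients hold on $\N$, then $\N$ is irreducible and rational.
\item[(b)] Let $k=6$. If there is a parallelogram, then $\deg\overline\N\le2$. If there is a class of rank $3$, then $X$ is a linear section of a fourfold of degree $3$ in $\PP^6$.
\item[(c)] Two classes of a simple pattern span a subspace of $V$ of dimension $4$.
\end{enumerate}
\end{lemma}
\begin{proof}
A class with span $U$ imposes the Schubert condition $W\cap U^\perp\ne0$. This defines a linear space when $\dim U=k-2$, and a fourfold of degree 3 in $\PP^6$ when $(k,\dim U)=(6,3)$. If $j$ independent affine relations hold, then $\N$ is open in a linear section of $\Gr(2,k-1-j)$. This proves (a) and (b).

For (c), take two edges from each class. If these four edges contained a cycle, the classes would share an edge or form a parallelogram.
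\end{proof}

\section{Arrangements of $n$ lines with a point of multiplicity at least $n-5$}

The following normal forms will also be used in Section 5.

\begin{lemma}\label{lem:five}
Suppose that three conditions of a simple pattern are supported on five vertices. Then either they are $[oab]$, $[ocd]$, $ac|bd$, or they are $xa|yb$, $xb|yc$ and a third condition from the table below. In the latter case we can take $p_b=(0,0)$, $p_x=(t,0)$ and the other points as shown, for a unique $(s:t)$ with $st(s-t)\neq0$.
\[
\begin{array}{c|c|ccc|c}
\text{type}&\text{third condition}&p_y&p_a&p_c&\text{unused edges}\\\hline
\mathrm{I}& xc|ya&(0,s-t)&(t,s)&(s,s-t)&xy,\ ab,\ bc,\ ca\\
\mathrm{II}& xy|ac&(0,t)&(t,s)&(s,t)&xc,\ cb,\ ba,\ ya\\
\mathrm{III}& [abc]&(0,s)&(t,t)&(s,s)&xc,\ xy,\ ya
\end{array}
\]
\end{lemma}
\begin{proof}
The conditions have disjoint edges and distinct supports. At most two are triangles, and two triangles force the first alternative. If $[abc]$ is the only triangle, each of the other conditions pairs an edge from $x$ with an edge from $y$, which gives type III.

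If there is no triangle, let $a,b,c$ be the omitted vertices. Two of the conditions avoid the edge $xy$, so we may take them to be $xa|yb$ and $xb|yc$. The third is then $xc|ya$ or $xy|ac$.

For the coordinates, make $xb$ horizontal and $yb$ vertical. By (P2) we can rescale an axis so that the third condition has direction $(1,1)$ in types I and III, and $(1,-1)$ in type II.
\end{proof}

All three types are preserved by the \emph{reflection} $(x\,y)(a\,c)$. Type I is also preserved by $(a\,b\,c)$.

For $k=5$, the \emph{MacLane pattern} is type III together with $xc|ya$. A \emph{pentagonal pattern} is type II together with one or both of $xc|ba$ and $cb|ya$. With one of them, it is the pattern of the Falk--Sturmfels arrangement. For small $n$ the next theorem is contained in \cite{NY,Ye,ATY}, and for $k\le4$ see \cite[Section 2]{ALTTW}.

\begin{thm}\label{thm:five}
Let $k\le5$. For the MacLane and pentagonal patterns, $\N$ consists of two conjugate points, defined over $\Q(\sqrt{-3})$ and $\Q(\sqrt5)$ respectively. For all other patterns, $\N$ is irreducible and rational.
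\end{thm}
\begin{proof}
For $k\le4$ the Grassmannian is a linear space. By Lemma \ref{lem:basic}(a) we may assume that $k=5$ and that the pattern is simple, with $r$ conditions. Now $G$ is a smooth quadric in $\PP^5$. Each condition defines a tangent hyperplane, given by an isotropic vector in $\Lambda^2V$. For $r=1$, $X$ is a quadric of rank 4. By Lemma \ref{lem:basic}(c), no two of these vectors are orthogonal. So for $r=2,3$ their Gram matrix is nonsingular, and $X$ is a smooth quadric surface or a smooth conic.

Let $r\ge4$, and apply Lemma \ref{lem:five} to three of the conditions. A further condition needs unused edges and a new support. In the first alternative there is none. In types I and III it gives the MacLane pattern, whose equation in type III is $s^2-st+t^2=0$. In type II it is $xc|ba$ or $cb|ya$, and both give $s^2-st-t^2=0$. Since $\N$ is nonempty and defined over $\Q$, it contains both roots.
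\end{proof}

This extends \cite[Theorem 3.4]{ATY} from ten lines to any number of lines.

\begin{cor}
If $\A$ has a point of multiplicity at least $n-5$, then $L(\A)$ determines the complement of $\A$ up to diffeomorphism.
\end{cor}
\begin{proof}
By Randell's theorem, only the exceptional patterns need attention. For the MacLane pattern, the two components are complex conjugate. For a pentagonal pattern, rename $b,x,c,a,y$ as $0,1,2,3,4\in\Z/5$. The points of $\N$ are $p_j=(\zeta^j,\zeta^{-j})$ with $\zeta$ a primitive fifth root of unity, and the direction of $ij$ depends only on $i+j$. After translating the labels, the non-free lines through $P$ correspond to the sums $1,2,3,4$ and possibly $0$. Then $j\mapsto2j$ induces a lattice automorphism that exchanges the two components.
\end{proof}

\section{Arrangements with a point of multiplicity $n-6$ and $\dim\N>0$}

From now on $k=6$, so $\dim G=6$ and $\deg X\le5$. Let $d(u)$ be the number of classes that have an edge at the vertex $u$.

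\subsection{Some vertex lies in at most two classes}

The next lemma is a version of \cite[Lemma 3.2]{NY}.

\begin{lemma}\label{lem:delete}
Suppose $d(u)\le2$, and let $\A'=\A\setminus\{L_u\}$. If $\A'$ has the MacLane pattern or a pentagonal pattern, then $\N$ is a disjoint union of two conjugate rational varieties of dimension $2-d(u)$. Otherwise $\N$ is irreducible and rational.
\end{lemma}
\begin{proof}
If the other five points are collinear, apply Lemma \ref{lem:basic}(a). Otherwise, each class at $u$ requires $p_u$ to lie on a line determined by the other five points. If there are two such lines, they are not parallel, by (P1). Hence $\N$ is open in an affine bundle of rank $2-d(u)$ over an open subset of $\N_{\A'}$. Now apply Theorem \ref{thm:five} and the fact that $\N$ is defined over $\Q$.
\end{proof}

\subsection{Every vertex lies in at least three classes}

We will classify the lines and conics of $X$ that meet $\N$. We first compute the patterns that arise.

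\begin{ex}\label{ex:E}
Let $\mathcal E$ be the pattern with classes $ab|a'b'$, $bc|b'c'$, $ca|c'a'$ and $\{ab',bc',ca'\}$. Take $p_a=(0,0)$, $p_b=(1,0)$ and $p_c=(0,1)$. The first three classes say that $p_{i'}=\lambda p_i+v$ for some $\lambda$ and $v$. The fourth says that $v+(\lambda,0)$, $v+(-1,\lambda)$ and $v+(0,-1)$ are parallel. This is equivalent to
\[\lambda^2+\lambda+1=0,\qquad v=(0,1)+\tau(\lambda,1),\quad\tau\in\C.\]
The directions of the six remaining edges vary with $\tau$, so a general $\tau$ realizes $\mathcal E$. Thus $\N$ consists of two disjoint rational curves, which are complex conjugate.

The smallest arrangement with this pattern has ten lines, one quadruple point and nine triple points. It is an exception to the irreducibility stated in Theorem 5.6 of the arXiv version of \cite{ATY}.
\end{ex}

\begin{lemma}\label{lem:list}
For each of the following simple patterns, $\N$ is irreducible and rational:
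\begin{enumerate}
\item[(a)] $[123]$, $14|35$, $24|36$, $[456]$, $16|25$ (the Pappus pattern);
\item[(b)] $[123]$, $14|35$, $24|36$, $45|16$, $46|25$;
\item[(c)] $[125]$, $[346]$, $53|61$, $54|62$, $13|24$;
\item[(d)] $51|62$, $52|63$, $53|64$, $54|61$, and one of $12|34$, $13|24$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) and (b), take $p_4=(0,0)$, $p_1=(1,0)$, $p_2=(0,1)$, $p_3=(1-\mu,\mu)$, $p_5=(x,\mu)$ and $p_6=(1-\mu,y)$. In (a), both remaining conditions read $xy=\mu(1-\mu)$. In (b) they read $xy=-\mu^2=-(1-\mu)^2$, so $\mu=1/2$ and $xy=-1/4$.

In (c), suppose first that the lines $125$ and $346$ are parallel. Then the conditions give $p_1-p_2=p_4-p_3=p_3-p_4$, which is impossible. So we can take these lines as the axes, and let $r_i\neq0$ be the coordinate of $p_i$ on its axis. The equations are $r_5r_6=r_1r_3=r_2r_4$ and $r_1r_4=r_2r_3$. Since $r_1\neq r_2$, they amount to $r_2=-r_1$, $r_4=-r_3$ and $r_5r_6=r_1r_3$.

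In (d), take $p_5=(0,0)$ and $p_6=(0,1)$. For $i\in\Z/4$, let $m_i$ be the slope of $5i$, and put $\delta_i=m_i-m_{i-1}$. The $m_i$ are finite and distinct, and $p_i=(1/\delta_i,m_i/\delta_i)$. This embeds $\N$ in the projective plane $\sum\delta_i=0$. The last condition becomes, respectively,
\[(\delta_2+\delta_3)(\delta_1\delta_3+\delta_2\delta_4)=0\quad\text{or}\quad(\delta_1+\delta_2)(\delta_2+\delta_3)(\delta_1+\delta_3)=0.\]
Since $\delta_i+\delta_{i+1}\ne0$, what remains is a smooth conic or a line.
\end{proof}

\begin{prop}\label{prop:line}
Suppose that $d(u)\ge3$ for all $u$, and that $X$ contains a line meeting $\N$. Then $\N$ is irreducible and rational, or the pattern is $\mathcal E$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:basic}(a), we may assume that no class has rank 4 and that no two independent affine relations hold on $\N$. In particular, at most one support carries a parallelogram.

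The line consists of planes $\langle g,f+th\rangle$ with $g,f,h\in V^*$ independent. The points $y_i=(g_i,f_i,h_i)$ affinely span $\C^3$, so their affine relations form a two-dimensional space $K$. Call a class, and its conditions, \emph{vertical} if $g$ is constant on each of its edges. The edges of a non-vertical class are parallel in $\C^3$. So each non-vertical condition gives an element of $K$ with exactly the same support.

By (P1), each vertex lies in at most one vertical class, and hence in at least two non-vertical ones. Thus no coordinate $\kappa_i$ vanishes identically on $K$, and two relations that vanish at a common vertex are proportional. It follows that distinct supports of non-vertical conditions have disjoint complements. There are at least two such supports. If there were only two, both would carry parallelograms. So there are three, with complements $\{a,a'\}$, $\{b,b'\}$ and $\{c,c'\}$. In particular, no non-vertical condition is a triangle.

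The coordinates $\kappa_a$ and $\kappa_{a'}$ are proportional on $K$, and likewise for $b$ and $c$. Suppose that $aa'|bb'$ is a non-vertical condition. Then $\kappa_a+\kappa_{a'}$ and $\kappa_b+\kappa_{b'}$ vanish on $K$, and hence so does $\kappa_c+\kappa_{c'}$. So $aa'$, $bb'$ and $cc'$ are parallel, and they lie in one class by (P2). Every vertex lies in a second non-vertical class. This produces parallelograms on two supports, a contradiction.

After renaming, the non-vertical conditions therefore include $ab|a'b'$, $bc|b'c'$, and one of $ca|c'a'$ and $ca'|c'a$. Any parallelogram includes a non-vertical condition, so it lies on one of the three supports. If there is no parallelogram, these are the only non-vertical conditions, and every vertex lies in a vertical class.

\paragraph{Case 1:} The third condition is $ca|c'a'$. Then $p_{i'}=\lambda p_i+v$ on $\N$. A parallelogram would force $\lambda$ to be the constant $1$ or $-1$, giving two affine relations. So there is none. The nine other edges contain no triangle, so the vertical edges form one class, which is a perfect matching. It is not $\{aa',bb',cc'\}$. Up to renaming it is $\{ab',bc',ca'\}$, which gives $\mathcal E$, or it is $\{aa',bc',cb'\}$.

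In the latter case, use the coordinates of Example \ref{ex:E}. The vectors $v$, $v+(-1,\lambda)$ and $v+(\lambda,-1)$ are parallel, so $\lambda^2=1$. The value $\lambda=1$ makes them parallel to $bc$, against (P2). Hence $\lambda=-1$ on $\N$, which we have excluded.

\paragraph{Case 2:} The third condition is $ca'|c'a$. The hexagon $abca'b'c'$ spans $\C^3$ and its opposite sides are parallel, so it is centrally symmetric. By cyclic symmetry, we may take any parallelogram to be $ab|a'b'$, $ab'|a'b$. After a translation, it gives $p_a+p_{a'}=p_b+p_{b'}=0$ on $\N$. Then $-p_{c'}$ lies on the two distinct lines $bc$ and $a'c$, so $p_c+p_{c'}=0$. This is a second relation, so there is no parallelogram.

The nine other edges form the triangles $acb'$, $ba'c'$ and the edges $aa',bb',cc'$. A perfect matching among them contains one of the last three edges, and its other two edges would complete a parallelogram. So the vertical classes are the two triangles. This is the Pappus pattern, and Lemma \ref{lem:list} applies.
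\end{proof}

\begin{prop}\label{prop:conic}
Suppose that the pattern is simple and that $d(u)\ge3$ for all $u$. If $X$ contains a smooth conic meeting $\N$, but no line meeting $\N$, then the pattern is listed in Lemma \ref{lem:list}.
\end{prop}
\begin{proof}
The plane of the conic does not lie in $G$, since otherwise it would lie in $X$. So the subspaces $W$ on the conic have no common nonzero vector, and they do not lie in a common three-dimensional space. The first fact shows that the tautological bundle restricts to $\mathcal O(-1)^2$ on $\PP^1$. Hence the conic is given by
\[p_i(\tau)=q_i\tau,\qquad 0\ne\tau\in\C^2,\]
where the $q_i$ are $2\times2$ matrices. The second fact shows that the $q_i$ affinely span the space of matrices. So they satisfy a unique affine relation $\kappa$, up to a scalar.

Call an edge, line or plane in this space \emph{null} if all differences of its points are singular matrices. We use the standard geometry of the quadric $\det=0$. In a null plane, the differences have either a common image (an \emph{$\alpha$-plane}) or a common kernel (a \emph{$\beta$-plane}). Each null line lies in exactly one plane of each kind. A triangle with null sides lies in a null plane.

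If nonzero matrices $q,q'$ satisfy $q\tau\wedge q'\tau\equiv0$, then they are proportional, or they have rank one and the same image. Call a condition \emph{special} if its edges are proportional matrices. Its support is then that of $\kappa$, so at most one condition is special. Every other condition has null edges with a common image. We call such a condition \emph{null}, and its edges \emph{used}. Different null conditions have different images, by Lemma \ref{lem:basic}(c) and the uniqueness of $\kappa$.

Points in an $\alpha$-plane give collinear points $p_i$. So such a plane contains at most three of the $q_i$, and if it contains three, they form a condition. We claim that
\begin{equation}\label{eq:four}
\text{no null plane contains four of the $q_i$.}
\end{equation}
Suppose that $q_1,\dots,q_4$ lie in a $\beta$-plane. Then $q_5$ does not lie in it, and $\kappa$ is supported in $\{1,2,3,4\}$. So all conditions at $5$ are null. If $5i$ and $5j$ are null with $i,j\le4$, then $5ij$ lies in an $\alpha$-plane and is a condition. Hence $d(5)\le2$, a contradiction.

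A triangle with null sides that is not a condition lies in a $\beta$-plane, and we call it a \emph{$\beta$-triangle}. By \eqref{eq:four}, two $\beta$-triangles have no common edge.

Suppose that there are five null conditions, and take two edges from each. In the resulting graph with ten edges, every triangle is a $\beta$-triangle. A triangle exists by Mantel's theorem, and every other vertex has at most one neighbour in it. This allows at most nine edges, a contradiction. Since $\sum d(u)\ge18$, there are at least five conditions. So there are exactly four null conditions and one special condition $R$.

\paragraph{Case 1:} $R=[123]$. No vertex $j\geq 4$ is joined to all of $1,2,3$ by null edges. Otherwise $\det(q-q_j)$ would vanish on the line $q_1q_2q_3$, against \eqref{eq:four}. Each of $1,2,3$ needs two used edges in different conditions. So the used edges between $\{1,2,3\}$ and $\{4,5,6\}$ form a hexagon, and at least two more edges are used. We may take the hexagon to be $1,4,2,5,3,6$, with $45$ and $46$ used. Then $425$ and $416$ are $\beta$-triangles.

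Let $\tau_0$ span the kernel belonging to $425$. At $\tau_0$ we have $p_2=p_4=p_5$, and $p_1,p_3$ differ from this point by \eqref{eq:four}. As $p_1,p_2,p_3$ are collinear, the edges $14$ and $35$ have the same image. So $14|35$ is a condition, and likewise so is $24|36$. The other two null conditions use $16,25,45,46$ and possibly $56$. This gives pattern (a) or (b).

\medskip
In the remaining cases $R$ has support $T=\{1,2,3,4\}$. The points $q_1,\dots,q_4$ span a plane $\Pi$, no three of them are collinear, and $q_5,q_6\notin\Pi$. The plane $\Pi$ is not null, so it has at most two null directions. Hence at most two null conditions use an edge of $T$. Every null condition contains $5$ or $6$. At most one of them omits $5$, and at most one omits $6$.

\paragraph{Case 2:} All null conditions contain $5$ (or, symmetrically, $6$), and all four edges from $5$ to $T$ are used. Suppose that no edge of $T$ is used. Each vertex of $T$ lies in at least two null conditions, so all four have the form $5i|6j$. They define a permutation of $T$ without fixed points or 2-cycles. This gives pattern (d).

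Suppose instead that an edge $ij$ of $T$ is used. The quadratic function $\det(q-q_5)$ on $\Pi$ vanishes on the line $ij$, so it factors. The other two points $l,m$ of $T$ lie on the second factor, which defines a null line. The null planes $5ij$ and $5lm$ are distinct and meet in a line, so one of them is an $\alpha$-plane. Say $[5ij]$ is a condition. The other three null conditions then contain $6$, and they use $5l$, $5m$ and $56$ respectively. So two edges from $6$ to $T$ are used, and $56$ lies on two $\beta$-triangles. This is impossible.

\paragraph{Case 3:} All null conditions contain $5$, and $T=\{a,b,c,e\}$ with $5e$ not used. Then they use $5a,5b,5c,56$, one each, and none is a triangle. At least two edges from $6$ to $T$ are used, and $56$ lies on at most one $\beta$-triangle. So we may take these edges to be $6a$ and $6e$.

Let $\tau_0$ span the kernel belonging to $56a$. At $\tau_0$ we have $p_5=p_6=p_a$, and the configuration still spans $\C^2$. So $q\mapsto q\tau_0$ is bijective on $\Pi$. The images of $5b,5c,6e$ are the directions of $ab,ac,ae$ at $\tau_0$, which are distinct. Hence $6e|5a$ is a condition, and we may assume that $6a|5b$ is one too. The edge $5c$ is then paired with an edge of $T$. That edge is parallel to $ac$ at $\tau_0$, hence in $\Pi$, and hence along the whole conic. This contradicts (P2).

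\paragraph{Case 4:} One null condition omits $6$ and another omits $5$. They use edges $h$ and $v$ of $T$, respectively. These have different images, and they have different kernels because $\Pi$ is not null. In suitable bases, with $\tau=(1,t)$, the edge $h$ is horizontal, $v$ is vertical, and $p_i=(\xi_i,t\eta_i)$ for $i\in T$. The two conditions contain a horizontal edge $5z$ and a vertical edge $6w$, with $z,w\in T$. Thus
\[p_5=(\xi+\mu t,\ t\eta_z),\qquad p_6=(\xi_w,\ t\eta+\nu),\]
and $\mu\nu\ne0$ because $q_5,q_6\notin\Pi$.

The other two null conditions use no edge of $T$. So they say that $5i\parallel6j$ and $5i'\parallel6j'$, with $i\ne i'$ and $j\ne j'$ in $T$; we allow $i=j$ or $i'=j'$. These edges are null and are neither horizontal nor vertical. This gives $\xi_i=\xi_{i'}=\xi$, $\eta_j=\eta_{j'}=\eta$, and
\begin{equation}\label{eq:prod}
(\eta_z-\eta_i)(\xi_w-\xi_j)=(\eta_z-\eta_{i'})(\xi_w-\xi_{j'})=\mu\nu\ne0 .
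\end{equation}

Suppose that $ii'$ and $jj'$ share a vertex $o$. Normalize the $(\xi,\eta)$-coordinates of $o$ and of their other endpoints to $(0,0)$, $(0,1)$ and $(1,0)$. Let $m$ be the fourth vertex of $T$. By \eqref{eq:prod}, $z=w=m$ and $\xi_m,\eta_m\notin\{0,1\}$. So $h=jj'$ and $v=ii'$, and $R$ contains $om$. This gives $\xi_m+\eta_m=0$. But \eqref{eq:prod} says that $\xi_m+\eta_m=1$ or $\xi_m=\eta_m$, a contradiction.

So $T=\{i,i',j,j'\}$. Since no three of these points are collinear, $h=jj'$ and $v=ii'$. By \eqref{eq:prod}, $z\in\{j,j'\}$ and $w\in\{i,i'\}$, so $[5jj']$ and $[6ii']$ are conditions. If $R=ij|i'j'$ we get pattern (c), and if $R=ij'|i'j$ we get pattern (a).
\end{proof}

\begin{thm}\label{thm:positive}
Let $k=6$ and $\dim\N>0$. Then $\N$ is reducible if and only if one of the following holds:
\begin{enumerate}
\item for some $u$ with $d(u)\le1$, the arrangement $\A\setminus\{L_u\}$ has the MacLane pattern or a pentagonal pattern;
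\item the pattern is $\mathcal E$.
\end{enumerate}
In these cases $\N$ is a disjoint union of two conjugate rational curves or surfaces. Otherwise $\N$ is rational or is a curve of geometric genus one.
\end{thm}
\begin{proof}
By Lemmas \ref{lem:basic} and \ref{lem:delete}, Example \ref{ex:E} and Proposition \ref{prop:line}, we may assume three things: no class has rank 4, all $d(u)\ge3$, and no line of $X$ meets $\N$. Let $Z$ be a positive-dimensional component of $\overline\N$ of least degree. Suppose that there is another component $Z'$.

If $\deg Z\le2$, then $Z$ is a smooth conic, since it is not covered by lines. By Proposition \ref{prop:conic} and Lemma \ref{lem:list}, the pattern is not simple. By Lemma \ref{lem:basic}(b) it has no parallelogram. So it has a class of rank 3, and $Z'$ has degree one and is a point. A linear section of a fourfold in $\PP^6$ with an isolated point lies in a plane. But an intersection of quadrics in a plane cannot contain both a conic and an isolated point.

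If $\deg Z\ge3$, then $Z'$ is a point because $\deg X\le5$. As $\dim G=6$, the set $X$ lies in a $\PP^3$. There it is cut out by quadrics, and the isolated point requires at least three independent ones. A component of degree at least 3 of an intersection of quadrics is not a hypersurface in its span. So $Z$ is a non-planar curve on three independent quadrics. It is therefore a twisted cubic and is their entire intersection, a contradiction.

Thus $\overline\N=Z$. If $Z$ is a curve, its degree is at most $2$, $4$ or $5$ according as it spans $\PP^2$, $\PP^3$ or a larger space. Castelnuovo's bound then gives genus at most one.

Let $\dim Z\ge2$. If $\deg Z\le3$, then $Z$ has minimal degree in its span and is rational. Otherwise the pattern is simple. It has at least five conditions, each omitting at least two vertices, so some vertex $u$ is omitted by two of them. By the proof of Theorem \ref{thm:five}, forgetting $p_u$ maps $\N$ to a smooth quadric surface. This map is injective because $d(u)\ge2$, so it is birational.
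\end{proof}

Genus one does occur. The curve $t_2^2-t_1^2t_2-t_2+t_1=0$ in the proof of \cite[Theorem 5.2]{ATY} is an example.

\section{Arrangements with a point of multiplicity $n-6$ and $\dim\N=0$}

\begin{lemma}\label{lem:dich}
Suppose that $\N$ is finite with at least four points. Then the pattern is simple and has at least six conditions. Moreover, one of the following holds:
\begin{enumerate}
\item some vertex is omitted by exactly three conditions;
\item there are exactly six conditions, none is a triangle, and the omitted pairs form a hexagon or two disjoint triangles.
\end{enumerate}
\end{lemma}
\begin{proof}
The pattern is simple by Lemma \ref{lem:basic}. Each condition is one equation on $G$, so there are at least six. Suppose that four conditions omit $u$. Then the other five points have two possible configurations, by Theorem \ref{thm:five}. Since $\N$ is finite, Lemma \ref{lem:delete} gives $d(u)\ge2$. So these points determine $p_u$, and $|\N|\le2$, a contradiction.

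If (1) fails, then every vertex is omitted at most twice. Each condition omits at least two vertices, so equality holds throughout. The omitted pairs are distinct, and they form a 2-regular graph.
\end{proof}

\subsection{A vertex omitted by three conditions}

Suppose that three conditions omit $u$ and are of type I, II or III. A condition at $u$ involves an unused edge $e$ from Lemma \ref{lem:five}. It is either $uz|e$ for a vertex $z\notin e$, or the triangle on $u$ and $e$. In the second case we write $z=*$ and let $p_z$ be an endpoint of $e$. In both cases the condition says that $p_u$ lies on the line $\ell$ through $p_z$ parallel to $e$.

Take three such conditions, with edge vectors $w_1,w_2,w_3$. The lines $\ell_1,\ell_2,\ell_3$ are concurrent in the projective plane exactly when the quartic form
\[D(s,t)=(w_1\wedge p_{z_1})(w_2\wedge w_3)+(w_2\wedge p_{z_2})(w_3\wedge w_1)+(w_3\wedge p_{z_3})(w_1\wedge w_2)\]
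vanishes. Substituting the coordinates of Lemma \ref{lem:five} gives the following values.
\[
\begin{array}{c|c|c|c|l|c}
&\text{type}&\text{edges}&z_1,z_2,z_3&\pm D(s,1)&\text{lines}\\\hline
\mathcal Q_1&\mathrm{I}&xy,ab,bc&c,y,a&s^4-2s^3+2s^2-3s+1&12\\\hline
\mathcal Q_2&\mathrm{II}&xc,cb,ba&a,x,c&s^4-s^3-1&12\\
\mathcal Q_3&&&b,a,y&s^4-s^3-2s^2+s+2&12\\
\mathcal Q_4&&&*,a,y&s^4-s^3-s^2+s+1&11\\\hline
\mathcal Q_5&\mathrm{II}&xc,cb,ya&a,y,b&s^4-3s^3+s^2+2s+1&12\\
\mathcal Q_6&&&b,a,c&s^4-2s^3-2s^2+3s+1&12\\
\mathcal Q_7&&&*,a,b&s^4-2s^3+s-1&11\\\hline
\mathcal Q_8&\mathrm{III}&xc,xy,ya&a,c,b&s^4+s-1&11\\
\mathcal Q_9&&&a,c,x&s^4-s^3+s^2+s-1&11\\
\mathcal Q_{10}&&&a,b,c&s^4+1&11\\
\mathcal Q_{11}&&&a,*,c&s^4-s^3+s^2-s+1&10
\end{array}
\]
These quartics are irreducible over $\Q$. The tenth is cyclotomic. The third and fifth have no rational root and have an irreducible cubic factor modulo 2. The others are irreducible modulo 2.

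Let $s$ be a root and $t=1$. Since $w_1\wedge w_2$ is a nonzero polynomial of degree at most two, the three lines meet in a single point $p_u\in\C^2$. This point differs from the other five. Otherwise three incidences of degree at most two would hold at $s$, hence identically, and $D$ would be zero. We define $\mathcal Q_j$ to consist of the six lines dual to these points, together with the lines through $P$ that correspond to the non-triangular conditions. The arrangement $\mathcal Q_{11}$ is the example with four components in \cite[Proposition 5.1]{ATY}.

\begin{prop}\label{prop:quartic}
In case (1) of Lemma \ref{lem:dich}, $\A$ is obtained from one of $\mathcal Q_1,\dots,\mathcal Q_{11}$ by adding lines through $P$. Conversely, $|\N|=4$ for every arrangement so obtained.
\end{prop}
\begin{proof}
For the converse, every point of $\N$ is determined by a root of $D$. All four roots occur because $\N$ is defined over $\Q$.

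Now assume (1). At least three conditions contain $u$. This excludes the first alternative of Lemma \ref{lem:five}, which leaves only two unused edges. Since $\N$ is finite and open in $X$, some three conditions at $u$ give $D\not\equiv0$. The parameter $(s:t)$ is injective on $\N$. So $D$ has four distinct roots, and all of them come from $\N$.

In particular, $\ell_1,\ell_2,\ell_3$ are not concurrent at $t=0$, at $s=0$ or at $s=t$. In types I and II, the same holds wherever $p_a,p_b,p_c$ are collinear. We mostly use the consequence that no two of the lines coincide at these values. We also use throughout that the conditions have disjoint edges and distinct supports. Up to symmetry there are four cases.

\paragraph{Case 1:} Type I. If the edges are $ab,bc,ca$, then $D$ is divisible by $p_a\wedge p_c$, which is impossible. So we may take them to be $xy,ab,bc$. The value $t=0$ shows that exactly one of $z_1,z_2$ is $a$'s opposite vertex $c$. The value $s=t$ shows that exactly one of $z_1,z_3$ is $a$. The choice $(z_2,z_3)=(c,a)$ repeats a support. So up to reflection $z_1=c$, $z_3=a$ and $z_2\in\{x,y\}$. If $z_2=x$, all three lines pass through $p_a$ at $s=0$. This leaves $\mathcal Q_1$.

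\paragraph{Case 2:} Type II with edges $xc,cb,ba$. The value $t=0$ shows that exactly one of $z_1,z_2$ is $a$. The value $s=t$ shows that at least one of $z_2,z_3$ lies in $\{x,y\}$. At $(s,t)=(0,1)$ the lines are $\xi+\eta=\epsilon_1$, $\xi=\epsilon_2$ and $\eta=\epsilon_3$, where $\epsilon_i\in\{0,1\}$ and
\[\epsilon_1=0\iff z_1=b,\qquad \epsilon_2=1\iff z_2\in\{a,x\},\qquad\epsilon_3=1\iff z_3\in\{c,y\}.\]
We need $\epsilon_1\ne\epsilon_2+\epsilon_3$. This leaves $\mathcal Q_2,\mathcal Q_3,\mathcal Q_4$ and the triples
\[(b,a,x),\qquad(a,*,x),\qquad(a,x,y),\qquad(a,y,x).\]
The permutation $(u\,y)(a\,b\,x\,c)$ carries the first to $\mathcal Q_2$, and $(y\,u\,b\,c\,a)$ carries the second to $\mathcal Q_9$. For the last two, $\ell_2=\ell_3$ at $s=-t$, where $p_a,p_b,p_c$ are collinear. So these are impossible.

\paragraph{Case 3:} Type II with edges $xc,cb,ya$. The value $t=0$ shows that exactly one of $z_1,z_2$ is $a$. The value $s=0$ shows that exactly one of $z_1,z_3$ is $b$. This leaves $\mathcal Q_5,\mathcal Q_6,\mathcal Q_7$ and the triples $(a,x,b)$, $(b,a,x)$ and $(y,a,b)$. For these three, the lines are concurrent at $s=t$.

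\paragraph{Case 4:} Type III. The value $t=0$ shows that exactly one of $z_2,z_3$ is $c$. The value $s=0$ shows that exactly one of $z_1,z_2$ is $a$. Up to reflection this leaves $\mathcal Q_8,\dots,\mathcal Q_{11}$.
\end{proof}

\subsection{The omitted pairs form a hexagon}

Label the vertices by $\Z/6$ so that the supports are $\{i,\dots,i+3\}$. The condition on the $i$th support is one of $A_i,B_i,C_i$, obtained by adding $i$ to the labels in
\[A_0=01|23,\qquad B_0=02|13,\qquad C_0=03|12.\]

\begin{prop}\label{prop:hex}
The conditions $B_0,A_1,B_2,C_3,B_4,C_5$ define an arrangement $\mathcal Q_{12}$ of $12$ lines. In the hexagon case of Lemma \ref{lem:dich}, $\A$ is obtained from $\mathcal Q_{12}$ by adding lines through $P$. Conversely, $|\N|=4$ for every arrangement so obtained.
\end{prop}
\begin{proof}
Each of the pairs $(B_i,B_{i+1})$, $(A_i,A_{i+2})$, $(A_i,C_{i\pm1})$ and $(C_i,C_{i+3})$ shares an edge, and is therefore excluded. Read the pattern as a cyclic word. The letters $B$ are isolated, and the blocks between them are $A$, $AA$, $C$, $CC$ or $CCC$. So there are two or three letters $B$. Up to rotation, the excluded pairs leave the words
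\[BABCCC,\qquad BAABCC,\qquad BCBCBC,\qquad BABCBC,\]
each indexed by $0,\dots,5$.

For the first two words, $X$ contains the configuration with $p_0=p_2=p_5$ and $p_3=p_4$. In terms of indicator functions, this is $W=\langle\mathbf 1_1,\mathbf 1_{34}\rangle$. The words have the symmetries $i\mapsto5-i$ and $i\mapsto-i$ respectively. So $X$ also contains $W'=\langle\mathbf 1_4,\mathbf 1_{12}\rangle$, respectively $W'=\langle\mathbf 1_5,\mathbf 1_{23}\rangle$. Since $W\cap W'=0$, no linear subspace of $G$ contains both points. Hence the components of $X$ outside $\N$ have total degree at least two, and $|\N|\le3$.

For the last two words, use barycentric coordinates with respect to $p_0,p_2,p_4$. The conditions $B_0,B_2,B_4$ give $p_{i+1}=\lambda p_i+v$ for even $i$, where $v=(v_0,v_2,v_4)$ has coordinate sum $1-\lambda$. The conditions $C_3$ and $C_5$ give $v_2=-\lambda v_0$ and $v_4=-\lambda v_2$. So
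\[v=\frac{1-\lambda}{1-\lambda+\lambda^2}\,(1,-\lambda,\lambda^2),\]
and $\lambda\ne1$ since $p_1\neq p_0$. The condition $C_1$ reads $\lambda^3=-1$, which allows at most three points. The condition $A_1$ reads $\lambda v_4-v_0=\lambda$, that is,
\[\lambda^4-\lambda^2+1=0 .\]
This polynomial is irreducible, and each root gives six distinct points. We conclude as in Proposition \ref{prop:quartic}.
\end{proof}

\subsection{The omitted pairs form two triangles}

Let $\zeta$ be a primitive seventh root of unity, and put $p_j=(\zeta^j,\zeta^{-j})$ for $1\le j\le6$. These are six vertices of a regular heptagon. The edge $ij$ has direction $(-\zeta^{i+j},1)$. Taking the six directions with $i+j\not\equiv0\pmod 7$, we obtain the arrangement
\[\mathcal H:\qquad\prod_{j=1}^6(y-\zeta^jx)(z-\zeta^jx-\zeta^{-j}y)=0 .\]
It has 12 lines, a sextuple point and 12 triple points. The condition with sum $m$ omits $m$ and $4m$, so the omitted pairs form two triangles. The three edges that lie in no class are parallel.

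\begin{prop}\label{prop:H}
The space $\N_{\mathcal H}$ has exactly five points. Three are conjugate and defined over $\Q(\cos\frac{2\pi}7)$, and two are conjugate and defined over $\Q(\sqrt{-7})$. In the two-triangle case of Lemma \ref{lem:dich}, $\A$ is lattice isomorphic to $\mathcal H$ with free lines added.
\end{prop}
\begin{proof}
Call the triangles $a_0a_1a_2$ and $b_0b_1b_2$. Each condition pairs a side of one triangle with an edge from the opposite vertex to the other triangle. These cross edges form two disjoint perfect matchings, one for each triangle. So the pattern is unique up to relabelling:
\[a_ib_i\,|\,a_{i+1}a_{i+2},\qquad a_{i+1}b_i\,|\,b_{i+1}b_{i+2}\qquad(i\in\Z/3).\]
In barycentric coordinates with respect to the $a_i$, the first three conditions give
\[b_0=(1,t_0,-t_0),\qquad b_1=(-t_1,1,t_1),\qquad b_2=(t_2,-t_2,1).\]
The other three become
\[t_i(1+t_{i+1})=\gamma\quad(i\in\Z/3),\qquad\text{where }\gamma=1+t_0t_1+t_1t_2+t_2t_0 .\]
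If $\gamma=0$, then all $t_i$ are $0$ or all are $-1$, contradicting the definition of $\gamma$. So the $t_i$ form an orbit of the M\"obius map $t\mapsto\gamma/(1+t)$.

If they are all equal to $t$, then $2t^2-t+1=0$. Otherwise the map has order three, so $\gamma=-1$. Summing and multiplying the equations then shows that the $t_i$ are the roots of $t^3+t^2-2t-1$, the minimal polynomial of $2\cos\frac{2\pi}7$. Since $t_0$ determines $t_1$ and $t_2$, there are at most five solutions in all.

Let $2t^2-t+1=0$, and record a direction by the ratio of its second coordinate to its first. The six classes have directions
\[\infty,\quad0,\quad-1,\quad t-1,\quad2t-1,\quad t-\tfrac12,\]
and the three other edges have directions $t$, $2t-2$ and $(2t-3)/4$. These nine values are distinct, so both quadratic solutions lie in $\N_{\mathcal H}$. In the heptagon, the three other edges are parallel. So it is one of the cubic solutions, and by conjugation all three of these lie in $\N_{\mathcal H}$.

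Finally, let $\A$ have this pattern and $|\N|\geq4$. Then $\N$ contains the cubic solutions. A further non-free line through $P$ would correspond to all three remaining edges, and would create a seventh class. So all further lines are free.
\end{proof}

\subsection{Conclusion}

Theorems \ref{thm:five} and \ref{thm:positive}, Lemma \ref{lem:dich} and Propositions \ref{prop:quartic}--\ref{prop:H} together prove our main result.

\begin{thm}\label{thm:main}
Let $\A$ be an arrangement of $n$ lines, not a union of two pencils, with an intersection point $P$ of multiplicity at least $n-6$. Exactly one of the following holds.
\begin{enumerate}
\item $\N_\A$ is irreducible. It is rational (possibly a point) or a curve of geometric genus one.
\item $\N_\A$ is a disjoint union of two conjugate rational curves or surfaces. This happens exactly in the two cases of Theorem \ref{thm:positive}.
\item $\N_\A$ consists of two or three points.
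\item $\N_\A$ consists of four points. This happens exactly when $\A$ is lattice isomorphic to one of $\mathcal Q_1,\dots,\mathcal Q_{12}$ with lines through $P$ added.
\item $\N_\A$ consists of five points. This happens exactly when $\A$ is lattice isomorphic to $\mathcal H$ with free lines added.
\end{enumerate}
In (4) and (5) the number of added lines may be zero.
\end{thm}

\begin{cor}
If $\A$ has $n$ lines and a point of multiplicity at least $n-6$, then the irreducible components of $\M_\A$ are pairwise disjoint and have the same dimension. Their largest possible number is $4$ for $n=10,11$, and $5$ for every $n\ge12$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:main}. The bounds are attained by adding free lines to $\mathcal Q_{11}$ and to $\mathcal H$.
\end{proof}

\begin{rmk}
The bound $C_{k-3}$ of Theorem \ref{thm:catalan} is therefore attained for $3\le k\le6$. We have not determined the optimal bound for $k\ge7$, and we have not listed the lattices in case (3) of Theorem \ref{thm:main}.
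\end{rmk}

\end{document}
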